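\documentclass[letterpaper, twocolumn, 10pt]{IEEEtran}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{framed, color}
\definecolor{shadecolor}{rgb}{0.9,0.9,0.9}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{AntiJam Revisited: A Short Proof of Constant\\
Throughput despite Reactive Jamming}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A jammer that senses the carrier can spend its energy on exactly those time
steps in which somebody transmits. Richa, Scheideler, Schmid and Zhang showed
that their medium access protocol \textsc{AntiJam} has constant throughput
against such an adversary, even if it is adaptive and blocks a
$(1-\eps)$-fraction of the time. This article gives a short, self-contained
proof of their theorem. The proof counts the state changes of the protocol
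over the whole execution at once. It needs no time frames and no inductive
invariants, and it uses a single elementary tail bound. It applies to all
sufficiently long executions, and for large networks it improves the
competitive ratio from $e^{-O(1/\eps^2)}$ to $e^{-O(1/\eps)}$.
\end{abstract}

\section{Introduction}

Nodes that share a wireless channel have to adapt their sending rates to the
contention they observe. Jamming makes these observations unreliable, because
a blocked step looks just like a collision. The problem is especially hard if
the jammer is \emph{adaptive}, so that it knows the past of the execution, and
\emph{reactive}, so that it listens to the channel before it decides to block
it.

The \textsc{AntiJam} protocol of Richa, Scheideler, Schmid and
Zhang~\cite{antijam} copes with such a jammer by means of a few lines of code.
Its analysis, however, is long. This article shows that the same guarantee,
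for the same protocol, follows from a short counting argument.

\subsection{Related Work}

Awerbuch, Richa and Scheideler~\cite{ars} introduced the bounded adversary
considered here, and gave a protocol with constant throughput against its
non-reactive version. Their approach was later carried over to unit disk
graphs~\cite{jade} and to the SINR model~\cite{sade}. Jamming has also been
studied for packets that arrive over time and leave once they are
sent~\cite{bfgy,cjp}. In particular, Chang, Jin and Pettie~\cite{cjp} analyze
a very simple multiplicative update rule. Those results concern other
protocols and do not yield the theorem proved here. See~\cite{survey} for a
survey.

The closest work is the analysis in~\cite{antijam}. \textsc{AntiJam} is also
the subject of~\cite{icdcs,ton,zhang}. Our comparisons refer
to~\cite{antijam}, and we know of no proof by a different route. That analysis
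divides time into frames and subframes and consists of four main lemmas with
nine auxiliary claims. It maintains a lower bound on the sending probabilities
and an upper bound on the nodes' time windows from one period to the next, and
it treats high contention through a hierarchy of nested passes and bad, good
and helpful probabilities. This covers polynomially many subframes. For longer
executions, \cite{antijam} refers to a self-stabilization argument in the
style of~\cite{ars}.

We borrow three ideas from~\cite{antijam}. The first is that idle steps cannot
greatly outnumber successful ones (our Lemma~\ref{lem:det}(c)). The second,
which underlies the passes, is to match each decrease of the sending
probability with an increase. The third is to treat very high contention
separately, using the protocol's timeouts. Our tail bound is a standard
multiplicative form of Azuma's inequality; see, e.g.,~\cite{kq}.

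\subsection{Model}\label{sec:model}

We use the model of~\cite{antijam}. There are $n$ nodes on one channel, and
all of them always have a packet to send. In each synchronous step a node
either transmits or listens. A step is \emph{idle} if it is not jammed and
nobody transmits, \emph{successful} if it is not jammed and exactly one node
transmits, and \emph{busy} otherwise. Listeners learn which case occurred, and
receive the packet in a successful step. A sender gets no feedback.

The adversary knows the protocol and the entire history. In each step it first
learns whether some node is transmitting, and then decides whether to jam. As
in~\cite{antijam}, carrier sensing does not let it tell a single packet from a
collision. The adversary is \emph{$(T,1-\eps)$-bounded}, where $0<\eps\le1$:
any $w\ge T$ consecutive steps include at least $\eps w$ non-jammed ones. We
fix its private random bits, if it has any.

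A protocol is \emph{$\rho$-competitive} in an execution if the number of
successful steps is at least $\rho$ times the number of non-jammed steps. The
nodes do not know $\eps$. They share a sufficiently small parameter
$\gamma=O(1/(\log T+\log\log n))$; for us it suffices that
\begin{equation}\label{eq:gamma}
  0<\gamma\le\frac{1}{4(\ln T+\ln\ln n)} .
\end{equation}
With high probability (w.h.p.) means with probability at least $1-n^{-c}$, for
any constant $c$ and sufficiently large $n$.

\subsection{Our Contributions}

We give a new proof of the main theorem of~\cite{antijam}. Let
$N=\max\{T,n\}$, and let $\delta$ be a sufficiently large constant.

\begin{theorem}[Richa et al.~\cite{antijam}]\label{th:source}
Against every $(T,1-\eps)$-bounded reactive adversary, \textsc{AntiJam} is
$e^{-O(1/\eps^2)}$-competitive w.h.p.\ in executions of length at least
\[
  \Theta\Big(\frac{\log N}{\eps}\,
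  \max\Big\{T,\ \frac{e^{\delta/\eps^2}}{\eps\gamma^2}\log^3N\Big\}\Big).
\]
In particular, it is $\Theta(1)$-competitive for constant $\eps$.
\end{theorem}

The simplification comes from cutting the execution at the state changes of
the protocol and giving each piece a weight. Weighting by the current time
window makes it unnecessary to show that the window stays small. No lower
bound on the sending probabilities is needed either. What remains is
deterministic bookkeeping and five applications of one tail bound.

The proof also gives somewhat more. For constant $\eps$, a run of
$O(T+\gamma^{-2}\log^2 n)$ steps is long enough, and the failure probability
in a run of $L$ steps is $e^{-\Omega(\sqrt L)}$. Once $\gamma$ is below a
constant times $\eps^2$, which by~\eqref{eq:gamma} holds for all large $n$,
the ratio improves to $e^{-O(1/\eps)}$.

\subsection{Article Organization}

Section~\ref{sec:algo} recalls the protocol, Section~\ref{sec:analysis}
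contains the proof, and Section~\ref{sec:conclusion} concludes. Since the
protocol is unchanged, we refer to~\cite{antijam} for simulations.

\section{The \textsc{AntiJam} MAC Protocol}\label{sec:algo}

Fix a constant $0<\hat p\le1/24$. Node $v$ stores a sending probability $p_v$,
a counter $c_v$ and a window $T_v$, initialized to $\hat p$, $1$ and $1$.
Silence raises the probability. A received packet, or a whole window without
silence, lowers it.

\begin{shaded}
\noindent One step of node $v$:
\begin{enumerate}
\item With probability $p_v$, transmit a packet carrying $(p_v,c_v,T_v)$.
Otherwise listen.
\item If the step is idle, set $p_v:=\min\{(1+\gamma)p_v,\hat p\}$ and
$T_v:=\max\{T_v-1,1\}$. If a packet carrying $(p',c',T')$ is received, set
$(p_v,c_v,T_v):=(p'/(1+\gamma),c',T')$.
\item Increment $c_v$. If now $c_v>T_v$, reset $c_v:=1$. If, in addition, none
of the last $T_v$ steps was idle, perform a \emph{timeout}: set
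$p_v:=p_v/(1+\gamma)$ and $T_v:=T_v+2$.
\end{enumerate}
\end{shaded}

The floor $T_v\ge1$ is implicit in the analysis of~\cite{antijam} and explicit
in~\cite{sade}. Our proof also works without it, since a window of $0$ then
causes a timeout within the same step.

\section{Analysis}\label{sec:analysis}

We prove the following quantitative form of Theorem~\ref{th:source}.

\begin{theorem}\label{th:main}
There is an absolute constant $C\ge1$ with the following property.
Assume~\eqref{eq:gamma}, and let $K$ satisfy
\[
  K\ge C/\eps\quad\text{and}\quad P:=\max\{K,1/\gamma\}\ge C/\eps^2 .
\]
Suppose that $n\hat p\ge3K$ and
\[
  L\ge\max\Big\{T,\ e^{6K},\ \Big(\frac{2C\ln n}{\eps\gamma}\Big)^2\Big\}.
\]
Then, against every $(T,1-\eps)$-bounded reactive adversary, at least
$e^{-3K}L$ of the first $L$ steps of \textsc{AntiJam} are successful, with
probability at least $1-5e^{-\eps\sqrt L/C}$.
\end{theorem}

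The choice $K=C/\eps^2$ is always allowed. It gives Theorem~\ref{th:source}:
for $\delta\ge6C$ the length required there meets our condition on $L$, at
most $L$ steps are non-jammed, and the failure probability is at most
$5e^{-\ln^2N}$. If $\gamma\le\eps^2/C$, one may take $K=C/\eps$ instead.

The condition $n\hat p\ge3K$ says that $n$ exceeds a constant depending on
$\eps$ and $\hat p$. The analysis in~\cite{antijam} likewise assumes
$n\hat p\ge(1+\gamma)\delta/\eps^2$. Some such condition is needed, because if
$n\hat p$ is much smaller than $1-\eps$ and $T$ is large, the adversary can
afford to jam practically every transmission.

Our only tool is the following inequality.

\begin{lemma}\label{lem:tail}
Let $X_1,\dots,X_m\in[0,B]$ be adapted to a filtration $(\mathcal F_k)$, and
let $\E[X_k\mid\mathcal F_{k-1}]\le\mu_k$, where $\mu_k$ is
$\mathcal F_{k-1}$-measurable. For every $\Lambda>0$, with probability at
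least $1-e^{-\Lambda}$,
\[
  \sum_kX_k\le2\sum_k\mu_k+B\Lambda .
\]
\end{lemma}
\begin{proof}
As $e^x\le1+2x$ on $[0,1]$, we have
$\E[e^{X_k/B}\mid\mathcal F_{k-1}]\le e^{2\mu_k/B}$. Hence
$\E\exp(\sum_k(X_k-2\mu_k)/B)\le1$. Apply Markov's inequality.
\end{proof}

From now on we consider only the first $L$ steps. The notation $O(\cdot)$
hides absolute constants that do not depend on $C$, which is chosen at the
very end. The hypotheses imply $n\ge72$ and $\gamma\le1/4$. Put
\[
  H=\frac{2\ln n}{\gamma},\qquad \Lambda=\frac{\eps\sqrt L}{C},\qquad
  \Delta=\frac{\eps L}{C}.
\]
Then $1\le H\le\Lambda\le\sqrt L$, so all our error terms will be covered by
\begin{equation}\label{eq:err}
  H^2\le H\Lambda\le H\sqrt L\le\Lambda\sqrt L=\Delta .
\end{equation}
Lemma~\ref{lem:tail} is always applied with this $\Lambda$.

The plan is as follows. We cut the execution into phases, and show that many
phases imply many successful steps. At least $\eps L$ steps are non-jammed.
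Phases of medium or high contention account for only $O(\Delta)$ of them, and
a phase of low contention contains only a constant number in expectation. So
there must be many phases.

We begin with the state of the protocol. For integers $i\le0$ let
$y_i=\hat p(1+\gamma)^i$. All nodes know which steps were idle, so the next
fact follows from the protocol by induction.

\begin{fact}\label{fa:state}
All nodes have the same counter and the same window $\tau$. There is an
integer $\ell\le0$, the \emph{level}, such that all nodes have $p_v=y_\ell$,
except for at most one node with $p_v=(1+\gamma)y_\ell\le\hat p$. The pair
$(\ell,\tau)$ starts at $(0,1)$ and changes only by the following
\emph{moves}.
\begin{itemize}
\item An \emph{idle step} leads to $(\min\{\ell+1,0\},\max\{\tau-1,1\})$.
\item A \emph{drop}, i.e., a successful step whose sender has $p_v=y_\ell$,
leads to $(\ell-1,\tau)$.
\item A \emph{timeout} leads to $(\ell-1,\tau+2)$.
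\end{itemize}
\end{fact}

The moves cut the execution into \emph{phases} $1,\dots,M$, where $M-1$ is the
number of moves. Phase $k$ has a fixed level $\ell_k$ and window $\tau_k$, and
consists of the steps that begin during it. (If a step contains two moves, the
phase between them is empty.) The level and window of a move are those of the
phase that it ends. Let $S$ be the number of successful steps, and $U_i$ the
number of idle steps at level $i$.

\begin{lemma}\label{lem:det}
In every execution the following hold.
\begin{enumerate}
\item[(a)] Phase $k$ has at most $2\tau_k$ steps.
\item[(b)] The window never exceeds $3\sqrt L$, and the windows of all idle
steps sum to at most $4L$.
\item[(c)] $M\le4S+3U_0+6\sqrt L$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Unless the phase ends earlier, the counter is reset within its first
$\tau_k$ steps and again $\tau_k$ steps later. No step in between is idle, so
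the second reset is a timeout.

(b) Follow the quantity $\tau(\tau-1)/2$, which starts at $0$. An idle step
lowers it by $\tau-1$. A timeout comes $d\ge\max\{\tau,1\}$ steps after the
previous reset (or the start), and raises it by $2\tau+1\le3d$. So the total
increase, and hence also the total decrease, is at most $3L$. This gives
$\tau(\tau-1)\le6L$ and $\sum_{\text{idle}}(\tau-1)\le3L$, and both claims
follow.

(c) Let there be $I$ idle steps, $S'\le S$ drops and $D$ timeouts. The final
level is at most $0$, so $I\le U_0+S'+D$. The final window is at least
$1+2D-I$, so $2D\le I+3\sqrt L-1$. Adding the two inequalities gives
$D\le U_0+S'+3\sqrt L-1$. Therefore
\begin{align*}
  M=1+I+S'+D&\le1+U_0+2S'+2D\\
  &\le4S+3U_0+6\sqrt L.\qedhere
\end{align*}
\end{proof}

Next we estimate the probabilities of the moves. Call $\lambda_i=ny_i$ the
\emph{load} of level $i$. At most $H$ levels have load at least $1$. Put
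\[
  q_i=(1-y_i)^n,\qquad r_i=\tfrac12\max\{1,\lambda_i\}\,q_i .
\]
Since $y_i\le1/24$ and $(1-y_{i-1})/(1-y_i)\le1+2\gamma y_i$, we have
\begin{equation}\label{eq:q}
  e^{-2\lambda_i}\le q_i\le e^{-\lambda_i},\qquad
  q_i\le q_{i-1}\le e^{2\gamma\lambda_i}q_i .
\end{equation}
Whatever the history, a step at level $i$ is idle with probability at most
$q_i$. Thus, for fixed weights $a_i\in[0,B]$, Lemma~\ref{lem:tail} applied to
the $L$ steps shows that with probability at least $1-e^{-\Lambda}$,
\begin{equation}\label{eq:idle}
  \sum_ia_iU_i\le2L\max_i a_iq_i+B\Lambda .
\end{equation}

We also apply Lemma~\ref{lem:tail} to the phases. Then $\mathcal F_k$ is the
history up to the end of the step in which phase $k$ ends, and the sequence is
padded with zeros to length $2L+1$. Let $g_k$ be the number of non-jammed
steps in phase $k$.

\begin{lemma}\label{lem:phase}
Condition on $\mathcal F_{k-1}$, and let $i=\ell_k$. Then
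\begin{enumerate}
\item[(a)] $\E[g_k]\le\mu_k:=\min\{1/r_i,\,2\tau_k\}$, and
\item[(b)] phase $k$ is ended by an idle step with probability at most
$Tq_i+2/(\eps\lambda_i)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Consider a step of the phase, given the history before it. Some node
transmits with probability at most $\min\{1,(n+1)y_i\}$. The probability that
exactly one node transmits, and that this node has $p_v=y_i$, is at least
\[
  (n-1)y_i(1-y_i)^{n-2}(1-\hat p)\ge\tfrac{23}{24}(n-1)y_iq_i .
\]
So, given that some node transmits, the latter event has probability at least
\[
  \tfrac{23}{24}\max\Big\{(n-1)y_i,\ \frac{n-1}{n+1}\Big\}\,q_i\ge r_i .
\]
The adversary's decision depends only on what we have conditioned on. Hence a
non-jammed step with a transmission is a drop with probability at least $r_i$.
A non-jammed step without a transmission is idle. In both cases the step ends
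the phase with probability at least $r_i$, so $\E[g_k]\le1/r_i$. Also
$g_k\le2\tau_k$ by Lemma~\ref{lem:det}(a).

(b) As the adversary is bounded, the phase has at most $T+g_k/\eps$ steps. Its
$j$th step, if there is one, is idle with probability at most $q_i$. Summing
over $j$, the probability in question is at most $q_i$ times the expected
length of the phase, and so at most $q_i(T+1/(\eps r_i))$.
\end{proof}

Call a level, and every phase at that level, \emph{low} if $\lambda_i\le K$,
\emph{medium} if $K<\lambda_i\le1/\gamma$, and \emph{high} if $\lambda_i>P$.
Every level is of exactly one kind. The medium phases are handled by counting
level crossings.

\begin{lemma}\label{lem:medium}
With probability at least $1-e^{-\Lambda}$, the sum of $\mu_k$ over the medium
phases is $O(\Delta)$.
\end{lemma}
\begin{proof}
A phase at level $i<0$ is entered by an idle step at level $i-1$ or by a
descent from level $i+1$. Between two such descents there is an idle step at
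level $i$. So level $i$ has at most $U_{i-1}+U_i+1$ phases. This bound also
holds for $i=0$, where every phase but the first is entered by an idle step at
level $-1$ or $0$.

Let $w_i=\min\{1/r_i,6\sqrt L\}$ for medium $i$, and $w_i=0$ for all other
$i$. By Lemma~\ref{lem:det}(b), a medium phase has $\mu_k\le w_{\ell_k}$.
Hence our sum is at most
\[
  \sum_i(w_i+w_{i+1})U_i+6H\sqrt L .
\]
For medium $i$ we have $\gamma\lambda_i\le1$, so~\eqref{eq:q} gives
\[
  w_iq_i\le w_iq_{i-1}\le e^2q_i/r_i\le2e^2/K .
\]
By~\eqref{eq:idle} with $a_i=w_i+w_{i+1}\le12\sqrt L$, the sum is
$O(L/K+\Lambda\sqrt L+H\sqrt L)=O(\Delta)$.
\end{proof}

For the high phases we count crossings again, now weighted by the window.

\begin{lemma}\label{lem:high}
With probability at least $1-2e^{-\Lambda}$, the sum of $\mu_k$ over the high
phases is $O(\Delta)$.
\end{lemma}
\begin{proof}
We may assume that high levels exist. Let $b$ be the largest level that is not
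high. Let $V_j$ be the sum of the windows of the phases at levels $>j$, and
$A_j$ the sum of the windows of the idle steps at levels $\ge j$. As
$\mu_k\le2\tau_k$, it suffices to show $V_b=O(\Delta)$.

We have $\lambda_{b-1}\ge P/(1+\gamma)^2\ge P/2$, and~\eqref{eq:gamma} gives
$T\ln n\le e^{P/4}$. Hence $T+H\le3Pe^{P/4}$, and
\begin{equation}\label{eq:rare}
  (T+H)\,q_{b-1}\le3Pe^{-P/4}=O(1/P).
\end{equation}
Let $U=\sum_{i\ge b-1}U_i$. By~\eqref{eq:idle} and~\eqref{eq:rare}, with
probability at least $1-e^{-\Lambda}$ we have $HU=O(L/P+H\Lambda)=O(\Delta)$.
Assume that this holds.

For $j\in\{b-1,b\}$, consider the potential
\[
  \Psi=h\cdot(\tau+2H),\qquad h=\max\{\ell-j,0\}\le H .
\]
It is nonnegative and starts at no more than $3H^2$. An idle step at a level
$\ge j$ raises it by at most $\tau+2H$. At a level $>j$, a drop lowers it by
$\tau+2H$, and a timeout lowers it by $\tau+2H-2(h-1)\ge\tau$. All other moves
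leave it at $0$. So the windows of the drops and timeouts at levels $>j$ sum
to at most $A_j+2HU+3H^2$. Every phase but the last is ended by a move, and
thus
\begin{equation}\label{eq:cross}
  V_j\le2A_j+2HU+3H^2+3\sqrt L=2A_j+O(\Delta).
\end{equation}
By Lemma~\ref{lem:det}(b), $A_{b-1}\le4L$, and so $V_{b-1}=O(L)$.

By Lemma~\ref{lem:phase}(b) and~\eqref{eq:rare}, a phase at a level $\ge b$ is
ended by an idle step with conditional probability at most
\[
  \theta:=Tq_b+\frac{2}{\eps\lambda_b}=O\Big(\frac1{\eps P}\Big)
  =O\Big(\frac\eps C\Big).
\]
Let $X_k=\tau_k$ if $\ell_k\ge b$ and phase $k$ is ended by an idle step, and
$X_k=0$ otherwise. The $X_k$ sum to $A_b$, and their conditional means sum to
at most $\theta V_{b-1}$. By Lemma~\ref{lem:tail}, with probability at least
$1-e^{-\Lambda}$,
\[
  A_b\le2\theta V_{b-1}+3\sqrt L\,\Lambda=O(\Delta).
\]
Now~\eqref{eq:cross} with $j=b$ gives $V_b=O(\Delta)$.
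\end{proof}

It remains to add up the three kinds of phases.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Since $L\ge T$, we have $\sum_kg_k\ge\eps L$. Each $g_k$ is at most
$6\sqrt L$ by Lemma~\ref{lem:det}. So Lemmas~\ref{lem:tail}
and~\ref{lem:phase}(a) show that with probability at least $1-e^{-\Lambda}$,
\[
  \eps L\le2\sum_k\mu_k+6\Delta .
\]
By~\eqref{eq:q}, a low phase has $\mu_k\le2e^{2K}$. Together with
Lemmas~\ref{lem:medium} and~\ref{lem:high}, this yields
\[
  \eps L\le4e^{2K}M+O(\eps L/C).
\]
Fix $C\ge152$ so large that the last term is at most $\eps L/2$. As
$\eps e^K\ge\eps K\ge C$, we obtain
\[
  M\ge\tfrac18\,\eps e^{-2K}L\ge19\,e^{-3K}L .
\]

Finally, $q_0\le e^{-n\hat p}\le e^{-3K}$ and
$\Lambda\le\sqrt L\le e^{-3K}L$. By~\eqref{eq:idle}, with probability at least
$1-e^{-\Lambda}$ we have $U_0\le2Lq_0+\Lambda\le3e^{-3K}L$.
Lemma~\ref{lem:det}(c) then gives
\[
  4S\ge M-3U_0-6\sqrt L\ge(19-9-6)\,e^{-3K}L ,
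\]
that is, $S\ge e^{-3K}L$. We have excluded five events, each of probability at
most $e^{-\Lambda}$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The throughput guarantee of \textsc{AntiJam} follows from counting the moves
of two integers, the level and the window. At medium load, every phase is paid
for by an idle step, and idle steps are rare. At high load, timeouts cut the
phases short, and the total weight of those phases is small. The argument
treats executions of any sufficient length from the protocol's initial state.
We have not addressed recovery from arbitrary states. It would be interesting
to know whether the same accounting also simplifies the analyses of the
multi-hop protocols in~\cite{jade,sade}.

{\footnotesize
\begin{thebibliography}{99}

\bibitem{ars}
B.~Awerbuch, A.~Richa, and C.~Scheideler.
A jamming-resistant MAC protocol for single-hop wireless networks.
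In \emph{Proc.\ PODC}, pages 45--54, 2008.

\bibitem{survey}
I.~Banicescu, T.~Chakraborty, S.~Gilbert, and M.~Young.
A survey on adversarial contention resolution.
arXiv:2403.03876, 2024.

\bibitem{bfgy}
M.~A. Bender, J.~T. Fineman, S.~Gilbert, and M.~Young.
How to scale exponential backoff: Constant throughput, polylog access
attempts, and robustness.
In \emph{Proc.\ SODA}, 2016. arXiv:1402.5207.

\bibitem{cjp}
Y.-J. Chang, W.~Jin, and S.~Pettie.
Simple contention resolution via multiplicative weight updates.
In \emph{Proc.\ SOSA}, pages 16:1--16:16, 2019.

\bibitem{kq}
W.~Kuszmaul and Q.~Qi.
The multiplicative version of Azuma's inequality, with an application to
contention analysis.
arXiv:2102.05077, 2021.

\bibitem{sade}
A.~Ogierman, A.~Richa, C.~Scheideler, S.~Schmid, and J.~Zhang.
Competitive MAC under adversarial SINR.
arXiv:1307.7231, 2013.

\bibitem{antijam}
A.~Richa, C.~Scheideler, S.~Schmid, and J.~Zhang.
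AntiJam: Efficient medium access despite adaptive and reactive jamming.
arXiv:1007.4389, 2010.

\bibitem{jade}
A.~Richa, C.~Scheideler, S.~Schmid, and J.~Zhang.
A jamming-resistant MAC protocol for multi-hop wireless networks.
arXiv:1007.1189, 2010.

\bibitem{icdcs}
A.~Richa, C.~Scheideler, S.~Schmid, and J.~Zhang.
Competitive and fair medium access despite reactive jamming.
In \emph{Proc.\ ICDCS}, 2011.

\bibitem{ton}
A.~Richa, C.~Scheideler, S.~Schmid, and J.~Zhang.
An efficient and fair MAC protocol robust to reactive interference.
\emph{IEEE/ACM Trans.\ Netw.}, 21(3):760--771, 2013.

\bibitem{zhang}
J.~Zhang.
\emph{Robust and Efficient Medium Access Despite Jamming}.
PhD thesis, Arizona State University, 2012.

\end{thebibliography}
}

\end{document}
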